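# Weakly distance-regular digraphs of valency three are commutative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki proposed in 2004 to classify the weakly distance-regular digraphs of valency 3. Yang, Lv and Wang did so for girth greater than 2 and two types of arcs. The cases of girth 2 and of one type of arcs have been settled only under the assumption that the attached association scheme is commutative. We prove that this assumption always holds in valency 3, which completes the classification.

## 1. Introduction

Digraphs are finite, strongly connected and without loops. For a digraph $\Gamma$ with vertex set $X$ and distance function $\partial$, put
$$\Gamma_{i,j}=\{(x,y):\partial(x,y)=i,\ \partial(y,x)=j\}.$$
Following Wang and Suzuki [1], $\Gamma$ is *weakly distance-regular* if the nonempty sets $\Gamma_{i,j}$ form an association scheme. It is *commutative* if this scheme is commutative. The nonempty sets $\Gamma_{1,j}$ are the *types of arcs*.

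**Previous results.** Suzuki [2] proved that valency 2 forces commutativity, and proposed the classification in valency 3. The undirected examples are the cubic distance-regular graphs [8]. For the others, the following is known.

| Case | Classified in | Extra hypothesis |
|---|---|---|
| three types of arcs (the scheme is then thin) | Suzuki [2, Theorem 1.2] | none |
| girth 2 | Wang [3, Theorem 1.3] | commutativity |
| girth $>2$, two types of arcs | Yang, Lv, Wang [4, Theorem 1] | none |
| girth $>2$, one type of arcs | Yang, Lv, Wang [5, Theorem 1.1] | commutativity |

Together these theorems determine the commutative examples [5]. Later classifications such as [6, 7] also assume commutativity.

**New result.**

**Theorem 1.** *Every weakly distance-regular digraph of valency 3 is commutative.*

Thus both hypotheses of the main theorem of [4], on the girth and on the number of types, can be dropped without adding any other.

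**Corollary 2.** *Every weakly distance-regular digraph of valency 3 is a cubic distance-regular graph or appears in one of the four theorems in the table. In particular, if it has one type of arcs and girth $g\ge3$, it is isomorphic to one of the following digraphs from [5]:*

1. $\mathrm{Cay}(\mathbb Z_7,\{1,2,4\})$, $\mathrm{Cay}(Q_8,\{i,j,k\})$ *or* $\mathrm{Cay}(\mathbb Z_{13},\{1,3,9\})$;
2. *the digraph on 18 vertices in [5, Theorem 1.1(iv)]*;
3. $\mathrm{Cay}(\mathbb Z_3^3,\{(1,0,0),(0,1,0),(0,0,1)\})$;
4. $\mathrm{Cay}(\mathbb Z_g\times\mathbb Z_3,\{(1,0),(1,1),(1,2)\})$;
5. $\mathrm{Cay}(\mathbb Z_n^2,\{(1,0),(0,1),(-1,-1)\})$, *with $n\ge3$ and $n\notin3\mathbb Z\setminus\{3\}$*;
6. $\mathrm{Cay}(\mathbb Z_n\times\mathbb Z_{3n},\{(0,1),(1,1),(-1,-2)\})$, *with $n\ge2$.*

The corollary is immediate from Theorem 1 and the cited theorems. The proof of Theorem 1 uses none of them and needs no computer.

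Section 3 treats two and three types of arcs. For one type, Section 4 proves that the adjacency matrix is normal, and Section 5 deduces commutativity. The plan of proving normality first follows [2] and [4, Section 3]. Monochrome walks, as used in Section 4.4, are the "chains" of [5], where the idea is credited to Hirasaka.

## 2. Preliminaries

Let $\Gamma$ be weakly distance-regular of valency 3, with adjacency matrix $A$. A *relation* is a nonempty set $\Gamma_{i,j}$, identified with its 0/1 matrix. Its *forward distance* is $i$ and its *return distance* is $j$. The relations span a semisimple complex algebra $\mathcal A$, which we must show is commutative. Reversing all arcs preserves the hypotheses and $\mathcal A$.

We write $Q^*$ for the transpose, $Q(x)=\{y:Q_{xy}\ne0\}$, and $[x,y]$ for the relation containing $(x,y)$. The valency of a relation $Q$ is $k_Q=|Q(x)|$. A relation $\pi$ is *thin* if $k_\pi=1$, and then $\pi x$ denotes the vertex in $\pi(x)$. The *constituents* of an element of $\mathcal A$ are the relations with nonzero coefficient in it.

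A *$j$-walk* is a directed walk of length $j$. The relation of a walk from $x$ to $y$ is $[x,y]$. For real matrices put $\langle U,V\rangle=\operatorname{tr}(UV^*)/|X|$ and $\|U\|^2=\langle U,U\rangle$.

We use the following standard facts [9] about relations $P,Q,E$.

* **Regularity.** The number $|E(y)\cap Q(x)|$ is the same for all $(x,y)\in P$.
* **Weights.** The *weight* $\langle PQ,E\rangle$ is $k_E$ times the coefficient of $E$ in $PQ$. It is divisible by $k_P$ and by $k_Q$, and the weights sum to $k_Pk_Q$. So $PQ$ has at most $\gcd(k_P,k_Q)$ constituents. If one factor is thin, $PQ$ is a relation.
* For $(x,y)\in P$,
$$PA=\sum_{y\to y'}\frac{k_P}{k_{[x,y']}}[x,y'],\qquad AP=\sum_{x'\to x}\frac{k_P}{k_{[x',y]}}[x',y].\tag{1}$$

If $\Gamma$ is a Cayley digraph of an abelian group, then $\mathcal A$ lies in the group algebra and is commutative.

**Lemma 3.**

(a) *A thin relation that commutes with $A$ is central in $\mathcal A$.*

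(b) *Suppose $AU-UA=cP-c'Q$, where $P,Q$ are relations and $c,c'>0$. Then $P$ and $Q$ have the same return distance. If $A$ is normal, then $P=Q$ and $AU=UA$.*

*Proof.* (a) Such a relation is an automorphism of $\Gamma$, so it preserves every $\Gamma_{i,j}$.

(b) For all $n\ge0$,
$$\operatorname{tr}\big((AU-UA)A^n\big)=0.\tag{2}$$
The return distance of $P$ is the least $n$ with $\operatorname{tr}(PA^n)>0$, which gives the first claim. If $A$ is normal, (2) also holds with $A^{*n}$ in place of $A^n$, so the forward distances agree too. Hence $P=Q$, and row sums give $c=c'$. ∎

## 3. More than one type of arcs

**Proposition 4.** *If $\Gamma$ has three types of arcs, it is commutative.*

This follows from [2]. We include a short proof.

*Proof.* The three types are thin, so the relations form a group generated by them. Forward distance is word length in these generators.

Suppose the group is not abelian. Let $m\ge1$ be the least return distance of a product $uv$ of noncommuting generators. Call the noncommuting pairs $(u,v)$ attaining $m$ *critical*. The product of a critical pair is $\Gamma_{1,m}$ or $\Gamma_{2,m}$.

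Suppose a critical product $uv$ is the third generator $w$. Then $w$ commutes with neither $u$ nor $v$. Some cyclic word of length $m+1$ containing $w$ equals $I$. By minimality it contains neither $wu$ nor $wv$, so $w^{m+1}=I$. From $uvw^m=I$ we see that $(v,w)$ and $(w,u)$ are critical. Neither product is $w$, so $vw=wu$. Then $uwuw^{m-1}=I$, so $(u,w)$ is critical and $uw=vw$. This is impossible.

Hence all critical products equal $\delta=\Gamma_{2,m}$. By (2) with $U=v$ and $n=m$, if $(u,v)$ is critical then so is some $(v,w)$. Applying this twice gives $\delta=uv=vw=wu$ with $u,v,w$ distinct. Conjugation by $\delta$ then permutes the generators cyclically. So they have the same return distance, a contradiction. ∎

**Proposition 5.** *If $\Gamma$ has two types of arcs, it is commutative.*

*Proof.* Write $A=\sigma+B$ with $k_\sigma=1$ and $k_B=2$.

*Step 1: $\sigma$ commutes with $B$.* Suppose not. The relations $\sigma B$ and $B\sigma$ have valency 2 and forward distance at most 2. By Lemma 3(b) they have the same return distance, so one of them has forward distance 1 and equals $B$. Reversing arcs if necessary, assume $\sigma B=B\ne B\sigma$.

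Then $B^*(z)=\{x,\sigma x\}$ for $z\in B(x)$, and $\sigma^2=I$. Also $B^*B=2I+2\tau$, where $\tau$ is thin and symmetric and $B\tau=B$. In particular $\tau\neq\sigma$.

Let $\Delta$ be the digraph on the pairs $\bar x=\{x,\sigma x\}$, with arcs $\bar x\to\bar z$ for $z\in B(x)$. For $\bar x\ne\bar y$ we have
$$\partial(\sigma x,y)=\partial(x,y),\qquad \partial_\Delta(\bar x,\bar y)=\min\{\partial(x,y),\partial(x,\sigma y)\},$$
and the two numbers in the minimum differ by at most 1. Since $\sigma\tau\ne\tau$, there are $i\ne j$ with
$$\tau=\Gamma_{i,i},\quad\sigma\tau=\Gamma_{i,j},\quad\tau\sigma=\Gamma_{j,i},\quad\sigma\tau\sigma=\Gamma_{j,j}.\tag{3}$$
Here $\{i,j\}=\{d,d+1\}$, where $d$ is the distance between any two distinct vertices of $\Delta$ with a common in-neighbour.

Now let $\bar x\neq\bar y$ have a common out-neighbour, say $z\in B(x)$ and $\sigma z\in B(y)$. The number
$$\partial_\Delta(\bar x,\bar y)=\min\{\partial(x,y'):(y',z)\in B\sigma\}$$
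depends only on $[x,z]=B$, so it is constant. It equals $d$, because $\operatorname{tr}(D^nDD^*)=\operatorname{tr}(D^nD^*D)$ for the adjacency matrix $D$ of $\Delta$ and all $n$.

Hence $[x,y]$ is one of the relations (3). Replacing $x$ by $\sigma x$, or $y$ by $\sigma y$, produces all four. So $(B\sigma)B^*$ has four constituents, whereas it can have at most two.

*Step 2.* By Step 1 and Lemma 3(a), $\sigma$ is central. By weights, each of $BB^*-2I$ and $B^*B-2I$ is a multiple of one symmetric relation. Their difference is $AB^*-B^*A$, so they are equal by Lemma 3(b) and row sums. Thus $B$ and $A$ are normal.

For a thin relation $\omega$ we have $A\omega-\omega A=B\omega-\omega B$, a difference of two relations. By Lemma 3, every thin relation is central.

*Step 3.* If $B^*B=2I+2\tau$ with $\tau$ thin, then $\tau B=B=B\tau$. In this case put $C_j=2^{1-j}B^j$ for $j\geq1$.

Otherwise $\|B^2\|^2=\|B^*B\|^2=6$. So $B^2=2\pi+C_2$, with $\pi$ thin and $C_2$ a 0/1 matrix. In this case let $C_j$ count the $j$-walks along $B$ that have no 2-subwalk with relation $\pi$. Then $C_1=B$, and $C_jB=C_{j+1}+\pi C_{j-1}$ for $j\ge2$.

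In both cases $C_j$ is a nonnegative integer matrix with row sum 2, and a polynomial in $B$ and thin relations. Every relation is a constituent of some $\sigma^iB^l$. So a relation that is not thin is a constituent of some $\omega C_j$ with $\omega$ thin, and must equal it. Hence $\mathcal A$ is generated by $B$ and central elements. ∎

## 4. One type of arcs: normality

From now on $A=\Gamma_{1,g-1}$ is a relation, where $g$ is the girth. If $g=2$, all relations are symmetric and $\mathcal A$ is commutative. So assume $g\ge3$.

Call two distinct vertices *out-siblings* if they have a common in-neighbour, and *in-siblings* if they have a common out-neighbour. Let $\Sigma$ and $\Sigma'$ be the corresponding graphs.

By regularity on the 3-set $A(x)$, either $\Sigma$ is one symmetric relation $S$, or $\Sigma=S+S^*$ and $S$ induces a directed triangle on each $A(x)$. The same holds for $\Sigma'$, with a relation $S'$ and the sets $A^*(x)$. Since $\|A^*A\|=\|AA^*\|$, we have
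$$A^*A=3I+\nu\Sigma,\qquad AA^*=3I+\nu\Sigma'$$
with the same $\nu\in\{1,2,3\}$. Both graphs have valency $6/\nu$.

**Proposition 6.** *$A$ is normal.*

For the rest of this section, suppose that it is not. Then $\Sigma$ and $\Sigma'$ are disjoint.

### 4.1. First consequences

Choose $S=\Gamma_{s,t}$ and $S'=\Gamma_{s',t'}$ with $s\le t$ and $s'\le t'$. All four numbers are at most $g$. By (2) with $U=A^*$ we have $s=s'$. Reversing arcs if necessary, assume
$$s\le t<t'\le g.$$
Then $S'$ is not symmetric, so $\nu\ne2$. It induces a directed triangle on each $A^*(z)$, so $t'\le2s$.

If $\nu=3$, out-siblings have the same in-neighbours, which forces $s=g$. Hence $\nu=1$ and $k_{S'}=3$. Also $s\ge2$, since otherwise $S=S'=A$.

No pair lies in both $\Sigma$ and $\Sigma'$, so $A^2$ is a 0/1 matrix. Its constituents have forward distance 2, because $s\geq 2$.

**(L)** *Let $z,z'\in A(x)$ be distinct. Every geodesic from $z$ to $z'$ enters $z'$ from the unique $y\in A^*(z')$ with $(x,y)\in S'$.*

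Indeed, the penultimate vertex $y$ has $\partial(z,y)\le t-1<g-1$. So $y\ne x$, and $\partial(x,y)\le t<t'$.

If $t=2$, then by (L) both vertices of $A(x)\setminus\{z'\}$ are in-neighbours of $y$, so they form a pair in $\Sigma\cap\Sigma'$. Therefore $t\ge3$ and $g\ge4$.

Let $G$ be the cubic bipartite graph on $X\times\{0,1\}$ in which $(x,0)\sim(z,1)$ when $x\to z$. Let $K$ and $K'$ be the equivalence relations whose classes are the components of $\Sigma$ and $\Sigma'$. They are unions of relations, and they describe the components of $G$ on its two sides. Thus
$$\text{if }x\to z\text{ and }x'\to z',\text{ then}\quad (x,x')\in K'\iff(z,z')\in K.\tag{4}$$

### 4.2. A sparsity lemma

**Lemma 7.** *Each 9-set $A^{*2}(z)$ contains at most 15 arcs of $S'$.*

*Proof.* The triangles $A(x)$, called *blocks*, partition the edges of $\Sigma$, with three blocks through each vertex. The triangles $A^*(x)$ do the same for $\Sigma'$. The two graphs are cospectral, so
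$$\Sigma^2=6I+\lambda\Sigma+\mu\Sigma'+Z,\qquad \Sigma'^2=6I+\lambda\Sigma'+\mu'\Sigma+Z'$$
with the same $\lambda\ge1$. Here $Z,Z'$ are nonnegative and vanish on $I\cup\Sigma\cup\Sigma'$. Their row sums are $6(5-\lambda-\mu)$ and $6(5-\lambda-\mu')$.

Twice the number in the lemma is
$$\langle A^{*2}\Sigma'A^2,I\rangle=\langle\Sigma(3I+\Sigma')(3I+\Sigma),I\rangle=18+6\mu,$$
where we used $\Sigma'A=A\Sigma$. So we must prove $\mu\le2$. Suppose $\mu\ge3$. Then $\lambda\le2$.

*Case $\lambda=1$.* In either graph, nonadjacent vertices $x,w$ have at most one common neighbour in each of the three triangles through $x$. So $\mu=3$, $\mu'\le3$, and the entries of $Z'$ are at most 3. As $Z$ has row sum 6, we get $\langle Z,Z'\rangle\le18$.

Fix $x$. Twelve blocks meet $\Sigma(x)$ and avoid $x$. Each has one vertex in $\Sigma(x)$, and together they have 18 incidences with $\Sigma'(x)$. So at least six of them contain two vertices of $\Sigma'(x)$. The set $\Sigma'(x)$ contains exactly $3\mu'$ edges of $\Sigma$, so $\mu'\ge2$.

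Row $x$ of $\Sigma'\Sigma$ has sum 18 on $\Sigma(x)$, sum $6\mu'$ on $\Sigma'(x)$, and sum $18-6\mu'$ elsewhere. Therefore
$$54+6\mu'^2+(18-6\mu')\le\|\Sigma'\Sigma\|^2=\langle\Sigma^2,\Sigma'^2\rangle=54+6\mu'+\langle Z,Z'\rangle.$$
This forces $\mu'=2$ and equality throughout. In particular, $Z'$ equals 3 on the support of $Z$, and $\Sigma'\Sigma$ is at most 1 there.

Exactly six of the twelve blocks now contain just one vertex of $\Sigma'(x)$. Their third vertices lie in $Z(x)$. They are distinct, because $\Sigma'\Sigma$ is at most 1 there. So $Z'$ has row sum at least 18. But its row sum is 12.

*Case $\lambda=2$.* Now $\mu=3$ and $Z=0$, so $\Sigma'$ is the distance-2 graph of $\Sigma$. Each neighbourhood in $\Sigma$ is 2-regular and has a perfect matching, so it is a hexagon.

Let $(x,w)\in\Sigma'$. The three common neighbours of $x$ and $w$ do not form a path $v_1v_2v_3$, since otherwise $xv_1wv_3$ would be a 4-cycle in the hexagon $\Sigma(v_2)$. So they dominate the hexagon $\Sigma(w)$. It follows that each component of $\Sigma$ has diameter 2 and 13 vertices. Components of $\Sigma'$ have at least 7 vertices, so $K=K'$.

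By (4), $A^n(x)$ lies in one component $K_n$, and all in-neighbours of vertices of $K_{n+1}$ lie in $K_n$. The set $A^2(x)$ misses four vertices of $K_2$. Since $\nu=1$, these four contain at most one set $A^*(w)$. Hence $A^n(x)$ misses at most one vertex of $K_n$ for every $n\ge3$.

Now $t\ge3$ and $K_t=K_0$. So $A^t(x)$ meets the 3-set $S'^*(x)$, giving $t'\le t$, a contradiction. ∎

### 4.3. The constituents of $A^2$

**Lemma 8.** *$A^2$ is the sum of three relations of valency 3.*

*Proof.* The valencies of the constituents are multiples of 3, so there are two cases to exclude.

Suppose $A^2=V+T$ with $k_V=3$ and $k_T=6$. For $y\to z$, the $S'$-triangle $A^*(y)$ has one vertex in $V^*(z)$ and two in $T^*(z)$. By regularity, each of the six vertices of $T^*(z)$ has an $S'$-arc to $V^*(z)$, one from $V^*(z)$, and one to $T^*(z)$. These 18 arcs contradict Lemma 7.

Suppose $A^2$ is one relation, of valency 9. (Digraphs in which every 2-walk lies on a shortest circuit were studied by Li et al.; see [5, Section 1]. We argue directly.)

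First, *no relation contained in $K$ has valency divisible by 9.* For fixed $v$, the sets $Q(v)\times\{i\}$ form an equitable partition of $G$, and each cell has constant distance from $(v,1)$. A cell $C'$ at finite distance $j+1\ge2$ is joined to a cell $C$ at distance $j$. Counting edges between them shows that $|C'|$ divides $2|C|$. The cell at distance 1 has size 3, so the claim follows.

Choose $Q=\Gamma_{a,b}\ne I$ inside $K\cup K'$, with $a,b\le t$ and $a+b$ minimal. Let $(x_i)$ be a closed walk of length $a+b$ with $(x_0,x_a)\in Q$. If $Q\subseteq K$, then $(x_{-1},x_{a-1})\in K'$ by (4). These two vertices are distinct because $a<g$, so the pair lies in $Q$ by minimality. If $Q\subseteq K'$, shift forwards instead. We conclude that
$$Q\subseteq K\cap K',\qquad (x_i,x_{i+a})\in Q\ \text{ for all }i.\tag{5}$$

For a walk $x\to z\to u$, count the vertices $v\in K(z)$ with $\partial(u,v)=a-1$ and $\partial(v,x)=b-1$. The condition $v\in K(z)$ means $(AK)_{xv}>0$. So the count depends only on $[x,u]=A^2$ and is a constant $n$. Each such $v$ differs from $z$, since $a<g$, and so lies in $Q(z)$ by minimality.

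Summing over the nine pairs $(x,u)$ for fixed $z$ gives $9n=k_Qcc'$. Here, for $(z,v)\in Q$, the number $c$ counts first arcs of geodesics from $z$ to $v$, and $c'$ counts last arcs of geodesics from $v$ to $z$. Hence $c=3$ or $c'=3$.

If $c'=3$, then by (5) an $a$-walk with relation $Q$ keeps this relation when we prepend any arc and delete the last one. By strong connectivity, all $a$-walks have relation $Q$. If $c=3$, then similarly all $b$-walks have relation $Q^*$. So for some $e$ with $1\le e\le t$, all $e$-walks have one relation, and it lies in $K$.

Apply (L) to the last $e$ arcs of a geodesic of length $t$ between out-siblings. By regularity, any two $e$-walks with the same ends have the same last arc. The same follows for shorter walks of equal length, by prepending a common walk. So an $e$-walk is determined by its ends, and $k_Q=3^e$.

Thus $e=1$, so $A\subseteq K$ and $K=X\times X$. But then $K$ contains $A^2$, of valency 9. ∎

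### 4.4. Shortest closed walks with more than one colour

Write $A^2=T_0+T_1+T_2$. An inner vertex $x_i$ of a walk has *colour* $\alpha$ if $(x_{i-1},x_{i+1})\in T_\alpha$. On a closed walk every vertex has a colour. Each arc has exactly one continuation of each colour at either end. So a monochrome walk is determined by its colour and one arc.

Let $\ell_\alpha$ be 2 plus the return distance of $T_\alpha$. These three numbers are distinct and at least $g$.

Let $M$ be the least length of a closed walk that is not monochrome. Call such closed walks of length $M$ *polygons*. Closed $g$-walks are monochrome, since their 2-subwalks all have relation $\Gamma_{2,g-2}$.

Take $z,z'\in A(x)$ with $\partial(z,z')=s$. Follow $x\to z$, then geodesics to $z'$ and back to $x$. This closed walk shares $g-1$ arcs with a $g$-circuit and then leaves it, so it is not monochrome. Hence
$$5\le g+1\le M\le g+s<2g.$$
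In particular, closed walks of length at most $M$ repeat no vertex. We obtain:

**(P)** *If $\ell_\alpha<M$, every walk of constant colour $\alpha$ runs round a circuit of length $\ell_\alpha$. Every closed walk shorter than $M$ is such a circuit, so its length determines its colour.*

A *corner* is a 3-subwalk of a polygon whose two inner vertices have different colours. The relation of a corner has return distance $M-3$.

Put $N=\Gamma_{3,M-3}$. When $N$ is nonempty, let $p_\alpha$ and $p'_\alpha$ be its coefficients in $T_\alpha A$ and $AT_\alpha$. They count the 3-walks joining a given pair in $N$ with first, respectively last, colour $\alpha$.

Since $A^2$ is a 0/1 matrix, distinct 3-walks with the same ends have distinct first arcs and distinct last arcs. So $\sum p_\alpha=\sum p'_\alpha\le3$.

**Lemma 9.** *We cannot have $p=p'=(1,1,1)$.*

*Proof.* Otherwise $NA^*=\frac{k_N}{3}A^2=A^*N$. Computing $A^*NA^*$ in two ways shows that $A^2$ commutes with $A^*$. Then $A^2\Sigma'A^{*2}=A^{*2}\Sigma'A^2$. By Lemma 7, the set $Y=A^2(x)$ contains at most 15 arcs of $S'$.

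Call the sets $A(z)$ with $z\in A(x)$ *rows*, and the sets $A^*(w)$ with $w\in N(x)$ *columns*. Each row and each column has one vertex in each $T_\alpha(x)$. The columns are arc-disjoint $S'$-triangles, and each vertex of $Y$ lies in $k_N/3$ of them. So $k_N=3$, and the columns partition $Y$.

If two columns ordered the three sets $T_\alpha(x)$ in opposite cyclic senses, regularity would give 18 arcs of $S'$ in $Y$. So we may assume that in every column the $S'$-arcs go from $T_\alpha(x)$ to $T_{\alpha+1}(x)$, with indices modulo 3.

A row and a column share at most one vertex, since $\Sigma\cap\Sigma'=\emptyset$. The indices $\alpha$ therefore form a Latin square of order 3, and any two of its rows differ by a constant. So there are distinct $z,z'\in A(x)$ such that every $u'\in A(z')$ has some $u\in A(z)$ with $(u,u')\in S'$. Take $u'$ on a geodesic from $z'$ to $z$. Then
$$t'=\partial(u',u)\le\partial(u',z)+1=\partial(z',z)\le t,$$
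a contradiction. ∎

**Lemma 10.** *Every corner has relation $N$.*

*Proof.* The forward distance of a corner is not 0, since $g\ge4$.

Suppose it is 1. Then $s=2$ and $M=g+2\ge6$. From $3\le t<t'\le2s$ we get $t=3$. Write $A(x)=\{z_0,z_1,z_2\}$ with $(z_i,z_{i+1})\in S$, and let $y_i\to z_i$ be the arcs given by (L).

By (L), $y_i,z_i,y_{i+1},z_{i+1}$ are consecutive on a closed 5-walk. This 5-walk is monochrome, with the colour of the relation $S$. So the closed 6-walk $y_0z_0y_1z_1y_2z_2$ has that colour throughout. By (P) it runs round a circuit of length 5, which is impossible.

Suppose next that a corner $(x_0,x_1,x_2,x_3)$ with colours $\alpha\beta$ has relation $T_\gamma$. Then $\ell_\gamma=M-1$, so only one colour $\gamma$ can arise in this way.

If $\gamma=\alpha$, then $T_\alpha(x_0)$ contains an arc of $\Gamma$. By regularity this 3-set contains a circuit, contrary to $g\ge4$. Similarly $\gamma\ne\beta$, using $T_\beta^*(x_3)$. Consequently every corner involving the colour $\gamma$ has relation $N$. Also $\ell_\alpha,\ell_\beta,\ell_\gamma$ are distinct and at most $M$, so $M\ge g+2\ge6$.

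Replacing the corner by the 2-walk from $x_0$ to $x_3$ gives a circuit of colour $\gamma$. This replacement changes both the first and the last arc, as $s\ge2$. So the colours of the polygon read
$$\xi\,\alpha\,\beta\,\eta\,\gamma^{M-4},\qquad \xi,\eta\ne\gamma.$$
The corners $\gamma\xi$ and $\eta\gamma$ show that $p_\gamma,p_\eta,p'_\gamma,p'_\xi\ge1$.

A second 3-walk from $x_0$ to $x_3$ would give a polygon with the other values of both $\xi$ and $\eta$, contradicting Lemma 9. So $T_\gamma$ has coefficient 1 in $T_\alpha A-AT_\alpha$.

Apply (2) with $U=T_\alpha$ and $n=M-3$. Walks coloured $\alpha\alpha$ cancel, so only the corner relations $N$ and $T_\gamma$ contribute. By (P), a pair in $T_\gamma$ has exactly one return walk of length $M-3$. If a pair in $N$ has $h$ such walks, we obtain
$$h\,k_N(p_\alpha-p'_\alpha)+3=0.$$
The weight $p_\gamma k_N$ is divisible by 3, and $p_\gamma\in\{1,2\}$. So $3\mid k_N$, and $h=1$.

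However, a pair in $N$ is joined by at least two 3-walks. If $M=6$, then $N=N^*$, so $h\ge2$. If $M\ge7$, the part of the polygon complementary to the corner $\gamma\xi$ contains the corner $\eta\gamma$, and again $h\ge2$. This is a contradiction. ∎

*Proof of Proposition 6.* By Lemma 10, equation (2) with $U=T_\alpha$ and $n=M-3$ gives $p=p'$. By Lemma 9 we may rename the colours so that $p_2=p_2'=0$. Every colour on a polygon begins a corner, so polygons use exactly the colours 0 and 1. This implies:

**(Q)** *Let $W$ be a $j$-subwalk of a polygon, with $2\le j<M$. The $j$-walks with the same ends as $W$ and first colour 0 or 1 use at most two last arcs.*

Otherwise, substituting one of them for $W$ would give a polygon with colour 2 at the end of $W$.

Hence $p=p'=(1,1,0)$. So each corner can be replaced by exactly one other 3-walk, and this walk has the two colours in the opposite order.

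Let $(\gamma_i)_{i\in\mathbb Z_M}$ be the colours of a polygon, and put $d_i=\gamma_i+\gamma_{i+1}\pmod2$. When $d_i=1$, call the replacement of this corner the *move at $i$*. It changes the first and last arcs of the corner and produces another polygon. Therefore:

> The move at $i$ flips exactly $\gamma_{i-1},\gamma_i,\gamma_{i+1},\gamma_{i+2}$. Among the $d_j$ it flips exactly $d_{i-2}$ and $d_{i+2}$.

Both $\ell_0$ and $\ell_1$ are at most $M$, so we may assume $\ell_0<M$. By (P), a 3-walk coloured 00 cannot have the same relation as a 3-walk with first colour 1. It follows that the two 3-walks joining a pair in $N$ are coloured 01 and 10. Moreover, if $E_0,E_1$ are relations of walks coloured 00 and 11, then $E_0,E_1,N$ are distinct.

*Case $M=5$.* Here $N^*=T_\alpha$ for some $\alpha\in\{0,1\}$. On every polygon, $d_i=1$ if and only if $\gamma_{i+3}=\alpha$. But a move flips four of the $\gamma_j$ and only two of the $d_j$, a contradiction.

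*Case $M=6$.* Here $N=N^*$, so $d_i=d_{i+3}$ on every polygon. But the move at $i$ flips $d_{i+2}$ and not $d_{i+5}$, a contradiction.

*Case $M\ge7$.* Call a 4-subwalk of a polygon *left* if its colours are 001 or 110, and *right* if they are 100 or 011. A move interchanges 001 and 110 without changing the ends. So the relation of a left walk is a constituent of both $E_0A$ and $E_1A$, for suitable $E_0,E_1$ as above. The relation of a right walk is a constituent of $NA$.

If some left walk and some right walk were geodesics, both would have relation $\Gamma_{4,M-4}$. The distinct relations $E_0,E_1,N$ would then supply three last arcs, contrary to (Q). So suppose that no left walk is a geodesic. The other case is the mirror image of what follows.

The complement of a left walk then lies on a closed walk shorter than $M$. Hence, on every polygon,
$$(d_{i-1},d_i)=(0,1)\ \Longrightarrow\ d_{i+3}=\dots=d_{i+M-4}=0\ \text{ and }\ \ell_{\gamma_{i+3}}<M.\tag{6}$$

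After a move if necessary, some $d_j$ is 0, so we can index a polygon with $(d_{-1},d_0)=(0,1)$. After a move at 0 if necessary, also $d_{-2}=1$. By (6), $d_3=\dots=d_{M-4}=0$, and in particular $d_{-4}=0$.

If $d_{-3}=1$, then (6) at $i=-3$ gives $d_0=0$, which is false. So $d_{-3}=0$, and (6) at $i=-2$ gives $d_1=0$. The number of $j$ with $d_j=1$ is even, so $d_2=0$.

Thus the $M-2$ consecutive vertices $x_1,\dots,x_{M-2}$ have the same colour $\alpha$, and $\ell_\alpha<M$ by (6). By (P), the walk $x_0,\dots,x_{M-1}$ repeats a vertex. This final contradiction proves Proposition 6. ∎

## 5. One type of arcs: commutativity

We now know that $A$ is normal, so $\Sigma=\Sigma'$.

If $\nu=3$, the components of $\Sigma$ are the sets $A(x)$, and vertices in one component have the same out-neighbours. So $\Gamma\cong\mathrm{Cay}(\mathbb Z_g\times\mathbb Z_3,\{1\}\times\mathbb Z_3)$, which is commutative.

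If $\nu=2$, then $\Sigma$ is a single relation of valency 3, with three triangles through each vertex. So its components are 4-cliques. The arcs from one component to the next form $K_{4,4}$ minus a perfect matching. The missing matchings form the thin relation $\pi=\frac13A(I+\Sigma)-A$, and $A=\pi\Sigma=\Sigma\pi$. Every relation is $\pi^i$ or $\pi^i\Sigma$, so $\mathcal A$ is commutative.

Let $\nu=1$. Then $\|A^2\|^2=\|A^*A\|^2=15$. The weights in $A^2$ are multiples of 3 with sum 9, so one of the following holds:

* **(A)** $A^2=2U+V$, where $U,V$ are distinct relations of valency 3;
* **(B)** $A^2=3\pi+W$, where $\pi$ is thin and $W$ is a 0/1 matrix.

**Proposition 11.** *In case (A), $\Gamma$ is a Cayley digraph of an abelian group.*

*Proof.* Call a 2-walk *straight* if its relation is $V$. Each arc has exactly one straight continuation at either end. Any two out-siblings have exactly one common out-neighbour.

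Given $x$ with $A(x)=\{z_1,z_2,z_3\}$, let $u_{ij}$ be the common out-neighbour of $z_i$ and $z_j$, and let $x\to z_i\to v_i$ be straight. Then $U(x)=\{u_{12},u_{13},u_{23}\}$ and $V(x)=\{v_1,v_2,v_3\}$.

For $\{i,j,k\}=\{1,2,3\}$, let $e_i$ be the common out-neighbour of $u_{ij}$ and $u_{ik}$. The three $e_i$ are either equal or pairwise distinct.

*Step 1: they are equal.* Otherwise $UA=2E+F$, where $E\ne F$ are relations of valency 3 and $E(x)=\{e_1,e_2,e_3\}$.

Suppose there is no arc from $V(x)$ to $E(x)$. Then $z_2\to u_{12}\to e_1$ and $z_1\to u_{12}\to e_2$ are the only 2-walks with their respective ends, so they are straight. Hence the third out-neighbour of $u_{12}$, which is in $F(x)$, lies in $U(z_1)\cap U(z_2)$. Also $e_1\in U(z_1)$. So $AU=2F+E$ and $AU-UA=F-E$, contrary to Lemma 3(b).

By regularity, the arcs from $V(x)$ to $E(x)$ therefore form a perfect matching. We have $v_i\not\to e_i$, because $A^2$ has no entry 3. So $v_3$ is an in-sibling of $u_{12}$, while $v_1,v_2$ are out-siblings of $u_{12}$. Thus every $u_{ij}$ is $\Sigma$-adjacent to the five other vertices of $U(x)\cup V(x)$.

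The edge $u_{12}u_{13}$, and hence every edge of $\Sigma$, lies in at least four triangles. Applied to $u_{12}v_1$, this shows that $V(x)$ contains an edge, so it is a triangle by regularity. Thus $U(x)\cup V(x)$ is a 6-clique. Each of its vertices has one neighbour outside it, and that neighbour is adjacent to at least five clique vertices. So the component is a 7-clique.

The sets $A(y)$ in this component form a Fano plane, and so do the sets $A^*(y)$. In both planes $U(x)$ is a triangle, and $V(x)$ consists of the third points of its sides. Hence $V(x)$ is a line of both planes, say $V(x)=A(y)=A^*(y')$. Then $(A^2)_{yy'}=3$, a contradiction.

So $e_1=e_2=e_3=\pi x$, where $\pi$ is the thin relation with coefficient 3 in $UA$.

*Step 2: an action of $\mathbb Z^3$.* A *frame* $\phi=(x;z_1,z_2,z_3)$ is a vertex $x$, its *base*, together with an ordering of $A(x)$. Define
$$a_1\phi=(z_1;v_1,u_{12},u_{13}),\quad a_2\phi=(z_2;u_{12},v_2,u_{23}),\quad a_3\phi=(z_3;u_{13},u_{23},v_3).$$
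These maps are permutations of the frames. For example, $a_1\phi$ determines $x$ by straightness, and then determines $z_j$ as the other midpoint between $x$ and $u_{1j}$.

Let $z_i\to u_{12}\to w_i$ be straight for $i=1,2$. Then $w_1\ne w_2$, and both $a_1a_2\phi$ and $a_2a_1\phi$ equal $(u_{12};w_2,w_1,\pi x)$. So the $a_i$ commute. Write $a^n=a_1^{n_1}a_2^{n_2}a_3^{n_3}$ for $n\in\mathbb Z^3$. The group $S_3$ reorders frames and coordinates, and $\theta a^n=a^{\theta n}\theta$ for $\theta\in S_3$.

On functions of a frame that depend only on its base, the elementary symmetric polynomials in $a_1,a_2,a_3$ act as $A$, $U$ and $\pi$. So the homogeneous symmetric Laurent polynomial $\sum_{\theta\in S_3}a^{\theta n}$ acts as a matrix
$$H_n=AH'+UH''+c\pi^j,\qquad H',H''\in\mathbb Z[A,U,\pi^{\pm1}],\quad c,j\in\mathbb Z.$$
The entry $(H_n)_{xy}$ counts the frames $\phi$ at $x$ for which $a^n\phi$ has base $y$. The row sum is 6, so $3\mid c$. The diagonal entries of $AH'$ and $UH''$ are multiples of $k_A=k_U=3$. So the diagonal of $H_n$ is constant and divisible by 3. We have proved:

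> If $a^n$ preserves the base of one frame, it preserves the bases of at least half of all frames.

*Step 3: distinct frames in one orbit have distinct bases.* Suppose $a^n\phi=\theta\phi$ with $\theta\ne1$. For $\psi=a^m\phi$ we get $\theta\psi=a^{n+\theta m-m}\psi$. The lattice $(\theta-1)\mathbb Z^3$ contains a difference of two distinct unit vectors, say $\delta=(1,-1,0)$.

So each of $a^n,a^{n+\delta},a^{n+2\delta}$ preserves the bases of at least half of the frames. Two of them preserve the base of the same frame. Hence there are a frame $\chi$ and $d\in\{1,2\}$ such that $a_1^d\chi$ and $a_2^d\chi$ have the same base. For $\chi$ this says $z_1=z_2$ or $v_1=v_2$, which is false.

By strong connectivity, each orbit therefore maps bijectively onto $X$. This gives a transitive action of $\mathbb Z^3$ on $X$ in which the arcs are $x\to a_ix$. ∎

**Proposition 12.** *In case (B), $\mathcal A$ is commutative.*

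*Proof.* We have $A(x)=A^*(\pi x)$, so $A=\pi A^*=A^*\pi$. Hence $\pi$ commutes with $A$ and is central.

Call a 2-walk with relation $\pi$ a *backtrack*. Call a walk *reduced* if it contains no backtrack. Each arc has one backtracking and two reduced continuations at either end. A non-reduced $j$-walk has relation $\pi Q$, where $Q$ is the relation of a $(j-2)$-walk.

Put $R_i=\Gamma_{i,g-i}$ for $0<i<g$, and $R_0=R_g=I$. For $i\le g$, an $i$-walk lies on a $g$-circuit exactly when its relation is $R_i$.

We have $R_2\ne\pi$. Otherwise a $g$-circuit would be determined by any one of its arcs, although the midpoint of a backtrack can be changed. So $g$-circuits are reduced, and $R_2$ has coefficient 1 in $A^2$.

For $1\le i<g$, let $\beta_i$ be the number of forward extensions with relation $R_{i+1}$ of an $i$-walk with relation $R_i$. Counting walks shows that the number of such backward extensions is also $\beta_i$. We have
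$$2\ge\beta_1\ge\dots\ge\beta_{g-2}=\beta_{g-1}=1.$$
Let $r\le g-2$ be least with $\beta_r=1$. Every reduced $i$-walk with $i\le r$ has relation $R_i$. Exactly one of the two reduced forward extensions of a reduced $r$-walk has relation $R_{r+1}$.

For $1\le i<g$, the expansions (1) of $R_iA$ and $AR_i$ share two of their three terms, namely those in $\pi R_{i-1}$ and $R_{i+1}$. By Lemma 3(b), $R_i$ commutes with $A$. Put
$$\mathcal B=\mathbb C[A,\pi],\qquad\mathcal M=\mathcal B+\mathcal BR_{r+1}+\mathcal BR_{r+2}.$$
Then $\mathcal M$ is a $\mathcal B$-module whose elements commute with $A$. We claim that $\mathcal M=\mathcal A$.

Call a walk *bad* if its relation is not in $\mathcal M$. Suppose that the shortest bad walks have length $l+1$. They are reduced, and $l\ge1$. By (1) we have:

**(E)** *If an $l$-walk has a bad extension at one end, then both reduced extensions at that end are bad, and they have different relations.*

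So there are two bad $(l+1)$-walks $W_1,W_2$ with different relations that differ only in their last arc. This rules out $l\le r$. For $l>r$, exactly one of $W_1,W_2$ ends in an $(r+1)$-walk with relation $R_{r+1}$.

If $l=r+1$, that final $(r+1)$-walk has a bad backward extension. It also has a reduced backward extension with relation $R_{r+2}\in\mathcal M$, contrary to (E). Hence $l\ge r+2$.

Call a walk *forked* if some walk with the same length and ends has a different last arc. This depends only on the length and the relation of the walk.

Suppose an $l$-walk from $x$ to $w$ with relation $P$ is forked, with penultimate vertices $y\ne y'$. Then $\pi y$ and $\pi y'$ are out-neighbours of $w$, and $[x,\pi y],[x,\pi y']\in\mathcal M$. By (1), all constituents of $PA=AP$ lie in $\mathcal M$. Hence neither $l$-subwalk of $W_1$ or $W_2$ is forked.

Now let $(y_0,\dots,y_j)$ be unforked, with $2\le j\le l$. Its suffix $(y_1,\dots,y_j)$ is unforked, and the relation $P$ of this suffix lies in $\mathcal M$. Since $AP=PA$, there is $y\to y_j$ with $(y_0,y)\in P$. A $(j-1)$-walk joins $y_0$ to $y$, so $y=y_{j-1}$. Thus the prefix $(y_0,\dots,y_{j-1})$ also has relation $P$ and is unforked. By induction, subwalks of equal length in $(y_0,\dots,y_j)$ have the same relation.

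The two $l$-subwalks of $W_i$ overlap in $l-1\ge r+1$ arcs. So the last $(r+1)$-subwalk of $W_i$ has the same relation as the first. The first is common to $W_1$ and $W_2$, yet exactly one of the last two has relation $R_{r+1}$. This contradiction proves $\mathcal M=\mathcal A$.

It follows that $\mathcal B$ is central, and that $\mathcal A$ is generated by three elements as a module over its centre. Each simple component of $\mathcal A$ is therefore a full complex matrix algebra of dimension at most 3, hence of dimension 1. ∎

*Proof of Theorem 1.* Propositions 4 and 5 cover three and two types of arcs. One type with girth 2 gives a symmetric scheme. For one type and girth at least 3, $A$ is normal by Proposition 6. The cases $\nu=2,3$ were settled at the start of this section, and Propositions 11 and 12 settle $\nu=1$. ∎
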